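\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Temperature without detailed balance in lattice models with conserved energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider lattice models in which neighbouring sites exchange random fractions of their energy, and whose steady state is in general unknown. We prove, in any dimension, that the large deviation function of subsystem energies is additive over a finite range of energy densities, with an entropy fixed by the first two moments of the exchange rule. This defines a temperature $T_{th}$ without detailed balance, and establishes the flow towards beta laws conjectured by Bertin, Dauchot and Droz. Under a moment condition the range is unlimited. It cannot be unlimited in general: in two or more dimensions, condensation destroys both additivity and the beta law in the far tail of some smooth models.
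\end{abstract}

\maketitle

Whether a nonequilibrium steady state has a temperature is a long-standing question of statistical physics. One answer relies on fluctuation-dissipation relations (FDR) \cite{CKP}. Another relies on additivity: if the probability of sharing the energy between two large subsystems is a product of two weights, their logarithmic derivatives are equal at the most probable sharing \cite{ELS,BDD06}. Without detailed balance (DB), however, the steady state is rarely known. Additivity is then usually postulated, although it can fail \cite{Guioth}.

A simple testing ground was proposed by Bertin, Dauchot and Droz \cite{BDD04,BDD05}. In their class $\cal C$, which extends the Kipnis-Marchioro-Presutti (KMP) model \cite{KMP}, two neighbours share their energy in proportions $q$ and $1-q$, drawn from a symmetric law $\psi(q)$. They solved the case of a beta law with parameter $\eta$ and found $T_{th}=\eps/\eta$, with $\eps$ the energy density. From numerical renormalization and a mean-field argument, they conjectured that any other $\psi$ behaves at large scales as a beta law with an effective parameter $\eta_e$. Gamma laws for subsystems were later derived for many related models, by assuming either additivity \cite{CPM,Das16} or macroscopic fluctuation theory \cite{Das17,MFT}.

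On the rigorous side, static large deviations are known for special solvable rules \cite{DFG,Carinci}, and relaxation rates have been bounded for general ones \cite{KQS}. The route through dynamical large deviations \cite{BGL} is incomplete even for the KMP model, where singular trajectories have recently been shown to contribute \cite{Heydecker}. To our knowledge, additivity has been neither proved nor disproved for a general $\psi$.

In this Letter we prove additivity, over a size-independent range of energy densities, for every nondegenerate model of $\cal C$ and for a wider class that includes inhomogeneous systems. The error is smaller than the volume by a power of the size. We then give a condition under which the result holds at all densities, and an example where it does not. The proof uses no information on the steady-state distribution.

The models live on a periodic hypercubic lattice with $N=L^d$ sites, $L\geq3$, carrying energies $\eps_i\geq0$ of sum $E$. Each link $b=(i,j)$, oriented along a positive axis, is updated at unit rate according to
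\begin{equation}\label{rule}
\eps_i'=(1-u)\eps_i+v\eps_j,\qquad \eps_j'=u\eps_i+(1-v)\eps_j .
\end{equation}
The pair $(u,v)\in[0,1]^2$ is drawn afresh from a law which may depend on the link. We only require that there be numbers $0<\eta_-\leq\eta_i\leq\eta_+$ and $\sigma>0$ such that, on each link,
\begin{gather}
\eta_i\av{u}=\eta_j\av{v},\label{H1}\\
\av{(\eta_iu-\eta_jv)^2}=\av{\eta_iu(1-u)+\eta_jv(1-v)}\geq\sigma .\label{H2}
\end{gather}
For a homogeneous rule with $\av{u}=\av{v}$, these conditions hold with all $\eta_i$ equal to
\begin{equation}
\eta_e=\frac{\av{u(1-u)+v(1-v)}}{\av{(u-v)^2}},
\end{equation}
provided neither average vanishes. This covers, for instance, exchange with a saving propensity \cite{CC}. The class $\cal C$ is the case $u=1-q$, $v=q$, for which
\begin{equation}\label{etae}
\eta_e=\frac{1}{8\,{\rm Var}(q)}-\frac12 ,
\end{equation}
the mean-field value of \cite{BDD04}. Only the degenerate laws $q\equiv\frac12$ and $q\in\{0,1\}$ are excluded. For link-dependent laws $\psi_{ij}(q)$, Eqs.~(\ref{H1}) and (\ref{H2}) say that $\psi_{ij}$ has the mean and variance of the beta law with parameters $(\eta_i,\eta_j)$. It is otherwise arbitrary.

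A steady state at given $E$ exists by compactness, and we shall see that it is unique. By linearity, the law of the fractions $\eps_i/E$ does not depend on $E$. Put $A=\sum_i\eta_i$. We call canonical the steady state in which $E/T$ is an independent gamma variable of parameter $A$. For a positive field $\theta_i$, we define in this state
\begin{equation}\label{W}
W(\theta)=\ln\big\langle e^{\sum_i(1-\theta_i)\eps_i/T}\big\rangle+\sum_i\eta_i\ln\theta_i .
\end{equation}
For beta laws the $\eps_i$ are independent gamma variables, and $W=0$. In general we compare $W$ with
\begin{equation}\label{R}
{\cal R}(\theta)=\|\theta-1\|_\infty^2\,\|\nabla\theta\|_1^{\alpha}\,\|\theta-1\|_1^{1-\alpha},
\end{equation}
where $\nabla_b\theta=\theta_j-\theta_i$, and $\|\cdot\|_1$ is the sum of absolute values over links or sites. If $\theta-1$ is constant on a box of side $\ell$ and zero outside, ${\cal R}$ is of order $\ell^{d-\alpha}$, whereas the last term of Eq.~(\ref{W}) is of order $\ell^d$.

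Our main result consists of three bounds, valid for all $L$.

\emph{(i) For each $\kappa\geq2$ there are $C$ and $0<\alpha\leq\frac12$ such that $W\geq-C{\cal R}$ whenever $1/\kappa\leq\theta_i\leq\kappa$ for all $i$.}

\emph{(ii) With the exponent $\alpha$ obtained for $\kappa=2$, there are $C$ and $\delta>0$ such that $|W|\leq C{\cal R}$ whenever $\|\theta-1\|_\infty\leq\delta$.}

\emph{(iii) For a model of $\cal C$, one has $W\leq0$ for all positive $\theta$ if}
\begin{equation}\label{dom}
\av{(2q-1)^{2n}}_\psi\leq\av{(2q-1)^{2n}}_\beta\quad(n\geq2),
\end{equation}
\emph{where $\beta$ is the symmetric beta law of parameter $\eta_e$.}

These constants, and the positive constants $c,C$ of the proof, depend only on $d$, $\eta_\pm$, $\sigma$ and $\kappa$.

We start by expressing $W$ through the dual, or hidden parameter, dynamics \cite{DFG,GRT,KQS}, in which a link update reads
\begin{equation}\label{dual}
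\theta_i'=(1-u)\theta_i+u\theta_j,\qquad\theta_j'=v\theta_i+(1-v)\theta_j .
\end{equation}
One has $\sum_l\theta_l\eps_l'=\sum_l\theta_l'\eps_l$. Reversing the order of the updates then shows that $\sum_l\theta_l(0)\eps_l(t)$ and $\sum_l\theta_l(t)\eps_l(0)$ have the same law. The maximum of $\theta$ never increases and its minimum never decreases.

For a convex function $f$, let $J_f$ be the change of $\eta_if(\theta_i)+\eta_jf(\theta_j)$ in an update, and put $g(s)=f(\theta_i+s\nabla_b\theta)$. The gap $(1-u)g(0)+ug(1)-g(u)$ is the integral of $g''$ against the kernel $\min(s,u)[1-\max(s,u)]$, which is at least $u(1-u)s(1-s)$. We use this at the points $u$ and $1-v$. The terms in $g(1)-g(0)$ cancel on average by Eq.~(\ref{H1}), which leaves
\begin{equation}\label{jensen}
\av{J_f}\leq-\sigma(\nabla_b\theta)^2\!\int_0^1\! s(1-s)f''(\theta_i+s\nabla_b\theta)\,ds .
\end{equation}
With $f(\theta)=\theta^2$, this shows that $\int_0^\infty dt\sum_b\av{(\nabla_b\theta)^2}$ is finite. The field therefore converges almost surely to a random constant $\Theta$. In any steady state, $\sum_i\theta_i(0)\eps_i/E$ has the law of $\Theta$, which proves uniqueness. Integrating over $E$ gives
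\begin{equation}\label{WF}
e^{W(\theta)}=\frac{\av{\Theta^{-A}}}{F(\theta)},\qquad F(\theta)=\prod_i\theta_i^{-\eta_i}.
\end{equation}
Since $\Theta^{-A}$ is the final value of $F$, the quantity $W$ measures how far $F$ is from being conserved on average. For beta laws, $W=0$ is the Cifarelli-Regazzini identity \cite{CR}.

Let $\rho=F(\theta')/F(\theta)$ and $z=\nabla_b\theta/\theta_i$. Then $-\ln\rho=\eta_i\ln(1+uz)+\eta_j\ln[1-vz/(1+z)]$, so that
\begin{align*}
\rho={}&1-(\eta_iu-\eta_jv)z+\tfrac12\big[(\eta_iu-\eta_jv)^2\\
&+\eta_iu^2+\eta_jv^2-2\eta_jv\big]z^2+O(|z|^3).
\end{align*}
The coefficients of $z$ and $z^2$ have zero mean by Eqs.~(\ref{H1}) and (\ref{H2}). Hence, uniformly for $\theta_i,\theta_j\in[1/\kappa,\kappa]$,
\begin{equation}\label{cubic}
|\rho-1|\leq C_1|\nabla_b\theta|,\qquad|\av{\rho}-1|\leq C|\nabla_b\theta|^3 .
\end{equation}

Bound (iii) can already be obtained. In the class $\cal C$, with $\tau=(\theta_i-\theta_j)/(\theta_i+\theta_j)$,
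\[
\av{\rho}=(1-\tau^2)^{\eta_e}\big\langle[1+\tau(2q-1)]^{-2\eta_e}\big\rangle .
\]
For the beta law this equals $1$, by Feynman's parametrization formula. The binomial series of the last factor contains only the even moments of $2q-1$, with positive coefficients. Under condition (\ref{dom}) we thus have $\av{\rho}\leq1$, so $\av{F}$ cannot increase and $W\leq0$.

For a general rule, the cubic error in Eq.~(\ref{cubic}) has no sign, and it accumulates over all links and all times. We absorb it by means of a functional $G(\theta)$ which is subextensive for a macroscopic profile, yet decreases on average at a rate of at least $c\sum_b|\nabla_b\theta|^3$. Let $\phi$ be the even function with
\[
\phi(0)=\phi'(0)=0,\qquad\phi''(\xi)=|\xi|e^{\lambda|\xi|},
\]
where $\lambda$ is fixed below. It satisfies $|\phi'|\leq\phi''/\lambda$. Once $\lambda$ is fixed, it also satisfies $|\xi|^3/6\leq\phi\leq C|\xi|^3$ and $|\phi'|\leq C\xi^2$ for $|\xi|\leq\kappa$.

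For each dyadic scale $r=1,2,4,\dots$, take the probability distribution on $\mathbb Z^d$ proportional to $\exp(-\sum_\mu|y_\mu|/r)$, and wrap it around the lattice to obtain a weight $w_r$. Its values at neighbouring sites differ by a factor at most $e^{1/r}$. We set
\begin{gather}
V_r=\sum_x\min_m\sum_i w_r(i-x)\,\eta_i\,\phi(\theta_i-m),\label{V}\\
G=\sum_r r^{-\alpha}V_r ,\label{G}
\end{gather}
where $x$ and $i$ run over the sites and $r$ over all dyadic scales. The minimizer $m_{r,x}$ lies between the extreme values of $\theta$. For given $r$ and $x$ we write $\xi_i=\theta_i-m_{r,x}$ and, on the link $b=(i,j)$, $\xi_*=\max(|\xi_i|,|\xi_j|)$. The dissipation is measured by
\begin{equation}\label{D}
D_r=\sum_{x,b}w_r(i-x)\,\xi_*(\nabla_b\theta)^2,\quad {\cal D}=\sum_rr^{-\alpha}D_r .
\end{equation}
Since $\xi_*\geq|\nabla_b\theta|/2$, we have $\sum_b|\nabla_b\theta|^3\leq2{\cal D}$.

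Let $\Delta_b^r$ be the change of $V_r$ when $b$ is updated while all the $m_{r,x}$ are held fixed, and let $\Delta_b=\sum_rr^{-\alpha}\Delta_b^r$. Because of the minimum in Eq.~(\ref{V}), the true change of $G$ is at most $\Delta_b$. We call a link smooth if $|\nabla_b\theta|\leq1/\lambda$. We put $\tilde\rho=\rho$ on smooth links and $\tilde\rho=1$ on the others.

The first estimate, of Caccioppoli type, concerns a single scale:
\begin{equation}\label{one}
\sum_b\av{\tilde\rho\,\Delta_b^r}\leq-cD_r+Cr^{-2}V_r .
\end{equation}
To prove it, let $J=J_f$ with $f(\theta)=\phi(\theta-m_{r,x})$. On the quarter of the interval in Eq.~(\ref{jensen}) next to the end where $|\xi|=\xi_*$, one has $|\xi|\geq\xi_*/2$. On a smooth link one also has $|\xi|\geq\xi_*-1/\lambda$. There is thus a numerical constant $c_0$ such that $\av{J}\leq-c_0\sigma\xi_*(\nabla_b\theta)^2$ on every link, while on smooth links
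\begin{align*}
\av{J}&\leq-c_0\sigma\,\phi''(\xi_*)(\nabla_b\theta)^2,\\
|(\rho-1)J|&\leq2C_1\eta_+\lambda^{-1}\phi''(\xi_*)(\nabla_b\theta)^2 .
\end{align*}
The second line uses Eq.~(\ref{cubic}) and $|\phi'|\leq\phi''/\lambda$. We choose $\lambda=4C_1\eta_+/(c_0\sigma)$. Then on every link
\[
\av{\tilde\rho J}\leq-\tfrac12c_0\sigma\,\xi_*(\nabla_b\theta)^2 .
\]
The contribution of $x$ to $\Delta_b^r$ is $w_r(i-x)J$, plus the term $[w_r(j-x)-w_r(i-x)]\eta_j[\phi(\xi_j')-\phi(\xi_j)]$. After multiplication by $\tilde\rho$, this term is at most $w_r(i-x)$ times
\[
Cr^{-1}\xi_*^2|\nabla_b\theta|\leq\tfrac14c_0\sigma\,\xi_*(\nabla_b\theta)^2+C'r^{-2}\xi_*^3 .
\]
As $\sum_{x,b}w_r(i-x)\xi_*^3\leq CV_r$, Eq.~(\ref{one}) follows.

The second estimate states that the dissipation at one dyadic scale $R$ controls the positive terms of Eq.~(\ref{one}) at all smaller scales together:
\begin{equation}\label{two}
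\sum_{r\leq R}r^{-2}V_r\leq CD_R .
\end{equation}
It rests on a discrete form of an inequality of Mironescu \cite{Mironescu}. For any finite real sequence $(\xi_y)$,
\begin{equation}\label{line}
\sum_{y\neq y'}\frac{|\xi_y-\xi_{y'}|^3}{|y-y'|^3}\leq C\sum_y\xi_*\,(\xi_{y+1}-\xi_y)^2,
\end{equation}
with $\xi_*=\max(|\xi_y|,|\xi_{y+1}|)$.

Here is a proof of Eq.~(\ref{line}). By symmetry it suffices to keep the pairs with $|\xi_{y'}|\leq|\xi_y|$. Put $U_y=\xi_y|\xi_y|^{1/2}$. For such a pair, $|U_y-U_{y'}|$ lies between two constant multiples of $|\xi_y|^{1/2}|\xi_y-\xi_{y'}|$. In particular, the right side of Eq.~(\ref{line}) is comparable to $\sum_y(U_{y+1}-U_y)^2$. Let $M_y=\max_{y'\neq y}|U_y-U_{y'}|/|y-y'|$. The Hardy-Littlewood maximal inequality \cite{HL} gives $\sum_yM_y^2\leq C\sum_y(U_{y+1}-U_y)^2$. Sites with $\xi_yM_y=0$ contribute nothing. For the others, put $h=|y-y'|$ and $h_y=|\xi_y|^{3/2}/M_y$. The difference $|\xi_y-\xi_{y'}|$ is at most $2|\xi_y|$, and also at most $CM_yh|\xi_y|^{-1/2}$. Hence
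\[
h^{-3}|\xi_y-\xi_{y'}|^3\leq CM_y^2\min(h_y^2/h^3,\,1/h_y).
\]
The sum of this minimum over $h\geq1$ is at most its integral over $h>0$, which is $3/2$. This proves Eq.~(\ref{line}).

To deduce Eq.~(\ref{two}), we extend $\theta$ periodically and define $Y_h=\sum_{x,\mu}|\theta_{x+h\hat\mu}-\theta_x|^3$, where $\hat\mu$ runs over the $d$ unit vectors. Taking $m=\theta_x$ in Eq.~(\ref{V}) and going from $x$ to $i$ one axis at a time gives
\begin{equation}\label{VY}
V_r\leq Cr^{-1}\sum_{h\geq1}e^{-h/r}Y_h .
\end{equation}
Since $\sum_rr^{-3}e^{-h/2r}\leq Ch^{-3}$, it follows that
\begin{equation}\label{sumY}
\sum_{r\leq R}\frac{V_r}{r^2}\leq C\sum_{h\geq1}\frac{Y_h}{h^3}\,e^{-h/2R}\leq C'\sum_{h=1}^R\frac{Y_h}{h^3}.
\end{equation}
The last step uses the subadditivity of $Y_h^{1/3}$. Indeed, let $\bar Y$ be the mean of $Y_1,\dots,Y_R$. Averaging $Y_h\leq4(Y_n+Y_{|h-n|})$ over $1\leq n\leq R$ gives $Y_h\leq12\bar Y$ for $h\leq R$, and therefore $Y_h\leq96(h/R)^3\bar Y$ for $h>R$. The terms $h>R$ thus add up to at most $CR^{-2}\bar Y\leq C\sum_{h\leq R}Y_h/h^3$.

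We now apply Eq.~(\ref{line}) to $\theta-m_{R,x}$ on every axis-parallel line of the cube $x+\{0,\dots,2R-1\}^d$, and sum over $x$. On the left, each term of $Y_h$ with $h\leq R$ occurs at least $R^d$ times. The right side is at most $CR^dD_R$, because the weight before wrapping is at least $cR^{-d}$ on this cube. Together with Eq.~(\ref{sumY}), this proves Eq.~(\ref{two}).

None of the constants so far depends on $\alpha$. Summing a geometric series and using Eq.~(\ref{two}), we find
\[
\sum_rr^{-\alpha}\frac{V_r}{r^2}=(1-2^{-\alpha})\sum_RR^{-\alpha}\sum_{r\leq R}\frac{V_r}{r^2}\leq C\alpha\,{\cal D}.
\]
We can therefore fix $\alpha\leq\frac12$ so small that Eq.~(\ref{one}) yields
\begin{equation}\label{drift}
\sum_b\av{\tilde\rho\,\Delta_b}\leq-c\,{\cal D}.
\end{equation}

Bounds (i) and (ii) are obtained by following the functions $Fe^{\mp KG}$, with $K$ a large constant. The generator of the dual dynamics, applied to $Fe^{-KG}$, gives at least $Fe^{-KG}\sum_b\av{\rho e^{-K\Delta_b}-1}$. On smooth links we use $\rho e^{-K\Delta_b}\geq\rho-K\rho\Delta_b$. On the others we use $\rho e^{-K\Delta_b}\geq1+\ln\rho-K\Delta_b$, with $|\ln\rho|\leq C\lambda^3|\nabla_b\theta|^3$. By Eqs.~(\ref{cubic}) and (\ref{drift}),
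\[
\sum_b\av{\rho e^{-K\Delta_b}-1}\geq(cK-C){\cal D}\geq0
\]
for $K$ large enough. Thus $\av{Fe^{-KG}}$ does not decrease in time. The function $Fe^{-KG}$ is bounded and tends to $\Theta^{-A}$, so Eq.~(\ref{WF}) gives $W\geq-KG$.

For the upper bound, take $\kappa=2$ and $\|\theta-1\|_\infty\leq\delta$, with $2\delta\leq\min(1,1/\lambda)$. All links are then smooth at all times, and $\xi_*\leq2\delta$. From
\[
|\Delta_b|\leq C|\nabla_b\theta|\sum_{r,x}r^{-\alpha}w_r(i-x)\,\xi_*^2
\]
we get $|\Delta_b|\leq C\delta^2|\nabla_b\theta|\leq2C\delta^3$, and then $\sum_b\av{\Delta_b^2}\leq C\delta^3{\cal D}$. As $e^y\leq1+y+y^2$ for $|y|\leq1$,
\[
\sum_b\av{\rho e^{K\Delta_b}-1}\leq(C-cK+CK^2\delta^3){\cal D}\leq0,
\]
if we choose first $K$ large and then $\delta$ small. Thus $\av{Fe^{KG}}$ does not increase, and $W\leq KG$.

It remains to bound $G$ at the initial time. The triangle inequality gives
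\[
Y_h\leq C\|\theta-1\|_\infty^2\min\big(h\|\nabla\theta\|_1,\,\|\theta-1\|_1\big).
\]
By Eq.~(\ref{VY}), $V_r$ obeys the same bound with $r$ in place of $h$. The series (\ref{G}) is then geometric on both sides of $r=\|\theta-1\|_1/\|\nabla\theta\|_1$, and $G\leq C{\cal R}$. This completes the proof of (i) and (ii).

We now turn to temperature. Consider a fixed number $n$ of disjoint boxes ${\cal S}_k$ with sides at most $\ell$. Let $E_k$ be their energies and $A_k=\sum_{i\in{\cal S}_k}\eta_i$. Choose target values $\bar E_k=A_kT/\theta_k$, with $|\theta_k-1|\leq\delta/2$. Let $P_\omega(\{\bar E_k\})$ be the probability that $|E_k-\bar E_k|\leq\omega T$ for all $k$. For $\omega=C_2\ell^{d-\alpha/2}$, with $C_2$ any large enough constant, the canonical state satisfies
\begin{equation}\label{can}
\ln P_\omega=-\sum_kA_k\,I\Big(\frac{\bar E_k}{A_kT}\Big)+O(\ell^{d-\alpha/2}),
\end{equation}
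uniformly in $L$, where $I(y)=y-1-\ln y$.

To see this, set $T=1$ and reweight the steady state by $\exp\sum_k(1-\theta_k)E_k$. By (ii), the normalization is $\prod_k\theta_k^{-A_k}e^{O(\ell^{d-\alpha})}$. By (ii) again, the reweighted state obeys
\[
\ln\av{e^{\pm t(E_k-\bar E_k)}}\leq C\ell^dt^2+C\ell^{d-\alpha}
\]
for $0\leq t\leq\delta/2$. Markov's inequality with $t=\frac12\delta\ell^{-\alpha/2}$ shows that the window has reweighted probability at least $\frac12$ when $C_2$ is large. Inside the window, the normalized reweighting factor is $\exp[\sum_kA_kI(1/\theta_k)+O(\omega)]$, which gives Eq.~(\ref{can}). Under condition (\ref{dom}), bounds (i) and (iii) replace (ii). The $\theta_k$ may then range over any compact subset of $(0,\infty)$, on which $\alpha$ and the constants depend.

Suppose next that the boxes partition an isolated system of energy $E=\sum_k\bar E_k$, and take $\ell=L$ and $T=E/A$. The canonical state is obtained by rescaling all the energies of this system by an independent factor. If the canonical energies lie in the window of width $\omega/(n+1)$, the isolated ones lie in the window of width $\omega$. Conversely, if the isolated energies lie in the latter window, the canonical ones lie in that of width $2\omega$ with probability at least $\frac12$, since the gamma variable has variance $A\leq\omega^2/2$. Equation (\ref{can}) therefore holds for the isolated system. Its linear terms cancel, and
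\begin{equation}\label{add}
\ln P_\omega=\sum_kA_k\ln\frac{\bar E_k}{A_k}-A\ln\frac EA+O(L^{d-\alpha/2}).
\end{equation}
This is the additivity property. Each subsystem has an entropy $S_k(E_k)=A_k\ln(E_k/A_k)$, which does not depend on the rest of the system. At the maximum $\{E_k^*\}$ of the total entropy,
\begin{equation}\label{Tth}
\frac1{T_{th}}\equiv\frac{\partial S_k}{\partial E_k}\Big|_{E_k^*}=\frac{A_k}{E_k^*}=\frac AE
\end{equation}
for every $k$ and every partition. In particular, $T_{th}=\eps/\eta_e$ for all nondegenerate models of $\cal C$.

Because ${\cal R}$ is cubic in $\theta-1$, bound (ii) also determines the first three cumulants. In the canonical state, where $T$ plays the role of $T_{th}$, the $\eps_i$ are exactly uncorrelated, with mean $\eta_iT$ and variance $\eta_iT^2$. The third cumulant of $E_k$ is $2A_kT^3+O(\ell^{d-\alpha})$.

The comparison with the FDR made in \cite{BDD04} now extends to laws $\psi_{ij}$ which are not beta laws. There $\eps_i=x_i^2/2$, the sign of $x_i$ is redrawn at each update, and a field applied before $t=0$ shifts $x_i$ by its own value. Site $i$ keeps its value up to time $t$ with probability $e^{-2dt}$, and otherwise has a random sign. The response is thus $e^{-2dt}$ and the correlation is $2\av{\eps_i}e^{-2dt}$. The FDR temperature is $2\eta_iT_{th}$, so it varies across an inhomogeneous system while $T_{th}$ is uniform.

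We come to the renormalization conjecture. In a homogeneous model, take two congruent boxes of $N_B$ sites each, with sides between $\ell/2$ and $\ell$. The renormalized law of \cite{BDD04} is that of $q_R=E_1/(E_1+E_2)$, which does not depend on the ensemble. For $\frac12\leq q\leq\frac12+\frac\delta8$ and large $\ell$,
\begin{equation}\label{RG}
{\rm Prob}(q_R\geq q)=[4q(1-q)]^{\eta_eN_B}\,e^{O(\ell^{d-\alpha/2})},
\end{equation}
uniformly in $L$. For the upper bound, take $\theta_1=1/(2q)$ and $\theta_2=1/[2(1-q)]$. The event is then $\sum_k(1-\theta_k)E_k\geq0$, and Markov's inequality applies. For the lower bound, use Eq.~(\ref{can}) with $T=1$, $\bar E_1=2q\eta_eN_B+\omega$ and $\bar E_2=2(1-q)\eta_eN_B-\omega$.

Equation (\ref{RG}) is the tail of a beta law of parameter $\eta_eN_B$, so the value (\ref{etae}) is exact. The statement is much stronger than a central limit theorem. Such a theorem concerns $q-\frac12$ of order $N_B^{-1/2}$, where a beta law cannot be told from a Gaussian.

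Under condition (\ref{dom}), Eq.~(\ref{RG}) holds for every fixed $q\in[\frac12,1)$. This includes the law $\psi(q)=\frac\pi2|\sin2\pi q|$ simulated in \cite{BDD04}, as the cut criterion of \cite{KN} shows. Here $s=|2q-1|$ has density $\frac\pi2\sin\pi s$, and $\eta_e=\pi^2/(\pi^2-4)-\frac12$ lies between $1$ and $2$. Under the beta law, $s$ has a density proportional to $(1-s^2)^{\eta_e-1}$. The logarithm of the ratio of the first density to the second tends to $-\infty$ at both ends. It is concave, since $\pi^2/\sin^2\pi s>(1-s)^{-2}+(1+s)^{-2}$. The difference of the densities is therefore positive on an interval $(s_1,s_2)$ and negative outside. Subtract from $s^{2n}$ the affine function of $s^2$ which agrees with it at $s_1$ and $s_2$. By convexity, the remainder has the opposite signs. Both laws have the same $\av{s^2}$, so Eq.~(\ref{dom}) follows.

One might expect Eq.~(\ref{RG}) to hold for all $q$ and all smooth $\psi$. This is false when $d\geq2$. Suppose that $\psi\geq p>0$ on $[0,1]$, and that the two boxes share a face, so that their union is a box $\cal B$. We shall show that
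\begin{equation}\label{cond}
{\rm Prob}(q_R\geq\tfrac9{10})\geq e^{-2N_B[C_d+\ln(1/p)]},
\end{equation}
where $C_d$ depends only on $d$. The mechanism is a condensation of the energy of $\cal B$ on one site.

Put the origin at a corner of $\cal B$ belonging to ${\cal S}_1$, with nonnegative coordinates on $\cal B$. Call level of an integer the exponent of the largest power of $2$ dividing it, the level of $0$ being infinite. The parent of a site $x\neq0$ is obtained by lowering by one its first coordinate of least level. This defines a spanning tree of $\cal B$, rooted at the origin, in which each site has at most $d$ children. Let $n_x$ be the number of descendants of $x$, including $x$. Let $k(x)$ be the largest level among the coordinates of $x$.

Because $d\geq2$, $k(x)$ cannot decrease on the way to the root. If $k(x)=k$ is finite, a path from a descendant to $x$ thus never meets a coordinate divisible by $2^{k+1}$, and $n_x\leq2^{d(k+1)}$. The fraction of sites with $k\leq k(x)<\infty$ is at most $d2^{-k}$. The fraction with $k(x)=\infty$ is at most $2d/\ell$, and for these sites $n_x\leq2\ell^d$. Hence
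\begin{equation}\label{tree}
\sum_{x\in{\cal B}}\ln n_x\leq C_d'N_B .
\end{equation}

Consider the following history of unit duration. For each $x\neq0$, the link from $x$ to its parent is updated exactly once, between the times $1-1/n_x$ and $1-1/(n_x+1)$. This update leaves on $x$ a fraction at most $1/(20dn_x^2)$ of the energy of the link. No other link touching $\cal B$ is updated. The probability of this history is at least
\[
e^{-4dN_B}\prod_{x\neq0}\frac{p}{20d\,n_x^3(n_x+1)},
\]
which by Eq.~(\ref{tree}) is at least the right side of Eq.~(\ref{cond}).

Now follow a tagged element of energy, which at each update chooses between the two ends of the link in proportion to their shares. If it always chooses the parent end, it reaches the origin, since the link from a site to its parent is updated after the links from its children. Along this route, the links it meets with a given value of $n_x$ have the same parent end, so there are at most $d$ of them. Its probability of going astray is thus at most $\sum_{n\geq1}1/(20n^2)<\frac1{10}$. Whatever the initial configuration, the origin ends up with at least nine tenths of the energy of $\cal B$. Starting from the steady state proves Eq.~(\ref{cond}).

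Take now $\psi=p+(1-p)\psi_0$, where $\psi_0$ is a symmetric beta density with integer parameter and variance at most $p$. This $\psi$ is a strictly positive polynomial, and Eq.~(\ref{etae}) gives $\eta_e\geq1/(9p)-\frac12$. For small $p$, the bound (\ref{cond}) exceeds the beta prediction $(0.36)^{\eta_eN_B}$ by a factor exponential in the volume.

Additivity itself then fails in the far tail. Let the two boxes be the halves of the system. Suppose that a continuous entropy density $\zeta$ gave the limit of $N_B^{-1}\ln{\rm Prob}(q_R\geq q)$ as $\zeta(2q\eps)+\zeta(2(1-q)\eps)-2\zeta(\eps)$, for all $\eps>0$ and $\frac12\leq q<1$. By Eq.~(\ref{RG}), $\zeta(\eps)-\eta_e\ln\eps$ would have vanishing second differences at small spacing, and would therefore be affine. The beta form would then hold at $q=\frac9{10}$, in contradiction with Eq.~(\ref{cond}).

In conclusion, an additive entropy and a temperature $T_{th}$ exist for all exchange rules obeying Eqs.~(\ref{H1}) and (\ref{H2}), whether or not DB holds. For a homogeneous rule, the two parameters $T_{th}$ and $\eta_e$ determine the large deviations of subsystem energies over a finite range of densities, and over all densities under condition (\ref{dom}). For $d\geq2$, two models with the same parameters can differ beyond a finite range, so the restriction in (ii) cannot be removed. We have not sought the best values of $\delta$ and $\alpha$. In one dimension the sum in Eq.~(\ref{tree}) grows as $N_B\ln N_B$, and whether every density $\psi$ then obeys Eq.~(\ref{RG}) for all $q$ remains open.

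\end{document}
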